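\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\D{\mathbf{D}}
\def\F{\mathbf{F}}
\def\N{\mathbf{N}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\CO{\mathcal{O}}
\def\CC{\mathcal{C}}
\def\CH{\mathcal{H}}
\def\CK{\mathcal{K}}
\def\CM{\mathcal{M}}
\def\CN{\mathcal{N}}
\def\CP{\mathcal{P}}
\def\CU{\mathcal{U}}
\def\bn{\mathbf{n}}
\def\bd{\mathbf{d}}
\def\bv{\mathbf{v}}
\def\sE{\mathsf{E}}
\def\sQ{\mathsf{Q}}
\def\one{\mathbf{1}}
\def\tr{\mathrm{tr}}
\def\SL{\mathrm{SL}}
\def\tpsi{\tilde{\psi}}

\begin{document}

\title[Crystalline extensions in arbitrary weight]
{Reductions of crystalline extensions of characters with arbitrary Hodge-Tate weights}
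\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $p$ is odd, that $K/\Q_p$ is finite and unramified, and that $\psi$ is a mod $p$ character of $G_K$ which is neither trivial nor cyclotomic. For every crystalline lift of $\psi$ we compute the subspace of $H^1(G_K,\psi)$ formed by the reductions of crystalline extensions. For sufficiently generic $\psi$ it is given by a rule of signs, in a range of weights which we show to be optimal. When the weights are unrestricted, every subspace occurs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the conjecture of Buzzard, Diamond and Jarvis \cite{BDJ}, the weights of a locally reducible mod $p$ representation are read off from subspaces of local Galois cohomology obtained by reducing crystalline extensions. We recall the construction. Let $K/\Q_p$ be unramified of degree $f$, let $\F$ be a finite field containing its residue field, and let $\psi:G_K\to\F^\times$ be a character. A crystalline lift $\tpsi:G_K\to\CO^\times$ of $\psi$ has labeled Hodge-Tate weights $h_i$, indexed by $S=\Z/f\Z$. We use the conventions of \cite{CD}, in which the cyclotomic character $\chi$ has weights $-1$. Put
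$$J(\tpsi)=\{i\in S: h_i<0\},\qquad
L(\tpsi)=\mathrm{im}\big(H^1_f(G_K,\CO(\tpsi))\to H^1(G_K,\F(\psi))\big).$$
We assume throughout that $p>2$ and $\psi\ne1,\overline\chi$. Then $H^1(G_K,\F(\psi))$ has dimension $f$ and $L(\tpsi)$ has dimension $|J(\tpsi)|$. The spaces $L_J$ of \cite{BDJ} are the $L(\tpsi)$ with $J(\tpsi)=J$ and $1\le|h_i|\le p$ for all $i$.

Chang and Diamond \cite[Thm.~1.1]{CD}, and independently Breuil \cite{Bre}, proved that $L_J=\bigoplus_{i\in J}L_{\{i\}}$ for generic $\psi$. A description of $L_J$ for all $\psi$ was conjectured in \cite{DDR} and proved in \cite{CEGM} using \cite{GLS}; see \cite{Ste,BS} for ramified fields. All these results concern weights of absolute value at most $p$. Our aim is to determine $L(\tpsi)$ with no bound on the weights and no condition on their signs.

\begin{thm}\label{thm:intro1}
Let $\tpsi$ be any crystalline lift of $\psi$ with $J(\tpsi)\neq\emptyset,S$. Then $H^1(G_K,\CO(\tpsi))$ has an explicit basis in which the Pl\"ucker coordinates of $H^1_f(G_K,\CO(\tpsi))$ are the explicit finite determinants $P_I$ of \S\ref{sec:basis}. If $p\ge5$, the reduction of this basis is independent of $\tpsi$.
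\end{thm}

See Theorem~\ref{thm:formula} for the full statement, which includes $p=3$. For generic $\psi$ we can evaluate the reduction of $(P_I)$ in closed form. Put
$$x_i=x_i(\vec h)=\frac{h_i+ph_{i+1}+\cdots+p^{f-1}h_{i+f-1}}{p^f-1},$$
and let $\vec c$ be the weight of a lift of $\psi$ with $0\le c_i\le p-1$ for all $i$.

\begin{thm}\label{thm:intro2}
Suppose that $\nu=\min_i\min(c_i,p-2-c_i)$ is positive. Let $A$ be the set of $i$ such that an odd number of $h_i,x_i,x_{i+1}$ are negative. If $|x_i|\le p^\nu-1$ for all $i$, for instance if all $|h_i|\le(p-1)(p^\nu-1)$, then
$$L(\tpsi)=\bigoplus_{i\in A}L_{\{i-1\}}.$$
If $f\geq2$, then for every such $\psi$ this is false with $p^\nu$ in place of $p^\nu-1$ as the bound on $|x_i|$.
\end{thm}

The exponent $\nu$ can be as large as $(p-3)/2$, and the formula also holds on an explicit set of weights of positive density (Theorem~\ref{thm:sign}). For the weights of \cite{BDJ} one has $A=J+1$, and the formula is that of Chang and Diamond. In general $L(\tpsi)\ne L_{J(\tpsi)}$. For example, if $f=2$ and $h_0<0\le h_1$, the formula gives $L_{\{0\}}$ when $h_1/p<|h_0|<ph_1$, and $L_{\{1\}}$ otherwise.

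When the weights are unrestricted, there is no constraint on $L(\tpsi)$ other than its dimension.

\begin{thm}\label{thm:intro3}
Let $\psi\neq1,\overline\chi$ be arbitrary and let $J\subset S$. Every subspace of $H^1(G_K,\F(\psi))$ of dimension $|J|$ is equal to $L(\tpsi)$ for some crystalline lift $\tpsi:G_K\to W(\F)^\times$ with $J(\tpsi)=J$.
\end{thm}

In particular, every class in $H^1(G_K,\F(\psi))$ has a reducible crystalline lift with any prescribed non-empty set of negative weights.

We do not treat $p=2$, ramified $K$, or the characters $1$ and $\overline\chi$, for which $H^1$ has dimension $f+1$. The notion of genericity in \cite{CD} also allows $c_i=p-2$; such characters are covered by Theorems~\ref{thm:intro1} and~\ref{thm:intro3}, but not by Theorem~\ref{thm:intro2}.

Two special families of large weight have been studied for $f=2$: powers of a Lubin-Tate character, through the congruences of Katz \cite{Kat}, and conjugate symplectic self-dual characters, through the local sign decomposition of \cite{BKNO}. General congruences for $H^1_f$, under hypotheses depending on the weights, are proved in \cite{IM,Min}.

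The plan is as follows. After some generalities in \S\ref{sec:gen}, we describe $H^1$ and $H^1_f$ by an interpolation problem in \S\ref{sec:crys}. This is an integral, rank one form of a theorem of Lei, Loeffler and Zerbes \cite[Thm.~B]{LLZ}, and we prove it directly. The difficulty is that the interpolation points are highly congruent to one another. In \S\ref{sec:val} we compute the valuation of every term in the minors of the problem. The formula is modelled on the partition sums of \cite{NO}, and we bound it using the classical decomposition of a partition into cores and quotients. The three theorems are proved in \S\S\ref{sec:basis}, \ref{sec:generic} and \ref{sec:all}. In the last of these we rewrite the interpolation problem as a discrete Riemann-Hilbert problem in the sense of \cite{Bor}.

\section{Generalities on rank one modules}\label{sec:gen}

\subsection{Wach modules}
Let $F$ be a finite extension of $K$, with integers $\CO$, uniformizer $\varpi$ and residue field $\F$. A bar denotes reduction mod $\varpi$, and $v$ is the valuation with $v(p)=1$. We use $(\varphi,\Gamma)$-modules and Wach modules as in \cite[\S2]{CD}, with variable $\pi$, and put $q=\varphi(\pi)/\pi$ and $t=\log(1+\pi)$. Let $\Delta$ be the torsion subgroup of $\Gamma$, and let $\gamma\in\Gamma$ satisfy $\chi(\gamma)=u:=1+p$.

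By Berger's theorem \cite{Ber}, a representation is crystalline if its $(\varphi,\Gamma)$-module contains a free $\Gamma$-stable $\CO[[\pi]][1/p]^S$-module $M$ of full rank such that $\Gamma$ acts trivially on $M/\pi M$ and $(\varphi^*M)[1/q]=M[1/q]$.

Put $T=\CO(\tpsi)$, $V=T[1/p]$ and $\D=\D(T)$. Crystalline characters are classified by pairs $(\alpha,\vec h)\in\CO^\times\times\Z^S$; see \cite{Dou} and \cite[\S3]{CD}. The Wach module is $\N(T)=\bigoplus_{i\in S}\CO[[\pi]]\bn_i$, where
$$\varphi(\bn_{i+1})=\alpha_iq^{h_i}\bn_i,\qquad \alpha_0=\alpha,\quad \alpha_i=1\ \ (i\ne0).$$
Each summand is $\Gamma$-stable, and $\gamma(\overline\bn_i)=(\gamma(\pi)/\pi)^{(p-1)x_i}\overline\bn_i$.

We fix $C\in\F^\times$ and $\vec c\in\Z^S$ such that $\D(\F(\psi))$ is the module $M_{C\vec c}$ of \cite[\S3]{CD}. The lifts of $\psi$ are then those with $\overline\alpha=C$ and
\begin{equation}\label{eq:N}
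h_i=c_i+pN_{i+1}-N_i\quad\text{for some }\vec N\in\Z^S.
\end{equation}
The elements $\bv_i=\pi^{-(p-1)N_i}\overline\bn_i$ form the standard basis of $M_{C\vec c}$, so that $\varphi(\bv_{i+1})=\overline\alpha_i\pi^{(p-1)c_i}\bv_i$. We choose $\vec c$ so that $-1\le c_i\le p-1$ for all $i$ and
\begin{equation}\label{eq:normal}
\vec c=\vec0,\quad\text{or}\quad\vec c=\overrightarrow{p-2},\quad\text{or}\quad
\vec c\notin\{-1,0\}^S\cup\{p-2,p-1\}^S.
\end{equation}
The usual digits ($0\le c_i\le p-1$, not all $p-1$) have this property, unless they are a mixture of $p-2$ and $p-1$. In that case we replace one consecutive pair $(p-1,p-2)$ by $(-1,p-1)$.

Write $J=J(\tpsi)$. By \cite{BK}, $H^1_f(G_K,V)$ has dimension $|J|$, so there is nothing to compute if $J=\emptyset$ or $S$. \emph{From now on $J\neq\emptyset,S$.} Thus $f\ge2$ and the $h_i$ are not all equal. Fix a multiple $b$ of $p-1$ with $b\ge\max\vec h+2$. Applying \eqref{eq:N} at indices where $N_{i+1}$ is minimal or maximal gives
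\begin{equation}\label{eq:range}
\min\vec h<(p-1)(N_i+1)\quad\text{and}\quad(p-1)N_i<b\qquad(i\in S).
\end{equation}
Put $\CN=\pi^{-b}\N(T)$, so that $\CN\subset q\varphi^*\CN$.

\subsection{Galois cohomology}
Let $\Psi$ be the usual left inverse of $\varphi$, and put $\CH=(\D^\Delta)^{\Psi=1}$. We use the following facts from \cite[\S I]{CC}. The operator $\gamma-1$ is bijective on $\D^{\Psi=0}$. The module $\D^\Delta/(\Psi-1)$ is finitely generated over $\CO$, and its $\gamma$-coinvariants are $H^2(G_K,T)$. There is an exact sequence
$$0\to\CH/(\gamma-1)\to H^1(G_K,T)\to(\D^\Delta/(\Psi-1))^{\gamma=1}\to0.$$
Here $y\in\CH$ maps to the extension obtained by adjoining to $\D$ a $\Delta$-invariant vector $e$ with $(\gamma-1)e=y$ and $(\varphi-1)e=\mu$, where $\mu\in\D^{\Psi=0}$ solves $(\gamma-1)\mu=(\varphi-1)y$.

Since $\psi\ne\overline\chi$, Nakayama's Lemma shows that $\Psi-1$ is surjective on $\D^\Delta$. Hence $H^1(G_K,T)=\CH/(\gamma-1)$ and $\overline\CH=(\overline\D^\Delta)^{\Psi=1}$. Since $\psi\neq1$, the map $1-\varphi$ is injective on $\overline\D^\Delta$ and on $\D^\Delta$. Moreover $H^1(G_K,T)$ is free of rank $f$, with reduction $H^1(G_K,\F(\psi))$.

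We have $\Psi(\CN)\subset\CN$, and $\Psi(\pi^{-k}\overline\CN)\subset\pi^{-\lfloor k/p\rfloor}\overline\CN$ for $k\ge1$. So $\Psi-1$ is injective on $\overline\D/\overline\CN$, hence on $\D/\CN$. Therefore $\CH\subset\CN$.

For $z\in\D$ put
$$\tr(z)=\sum_{\delta\in\Delta}\delta\big((1+\pi)\varphi(z)\big),\qquad Xz=(1+\pi)\gamma(z)-z.$$
The group $\Delta$ permutes the summands of $\D^{\Psi=0}=\bigoplus_{a=1}^{p-1}(1+\pi)^a\varphi(\D)$ simply transitively. So $\tr$ is a bijection $\D\to(\D^\Delta)^{\Psi=0}$, and it takes $\CN$ onto $((\varphi^*\CN)^\Delta)^{\Psi=0}$. Also $(\gamma-1)\tr(z)=\tr(Xz)$. On $\overline\D$, the operator $X-\pi=(1+\pi)(\gamma-1)$ raises $\pi$-adic valuations by at least $p-1$, so $X$ raises them by exactly one. With $\Lambda=\CO[[X]]$, it follows that
$$\CM:\Lambda^S\to((\varphi^*\CN)^\Delta)^{\Psi=0},\qquad
\CM(g)=\tr\Big(\sum_ig_i(X)\,\pi^{-b}\bn_{i+1}\Big)$$
is an isomorphism. Put $\CC=\CM^{-1}((1-\varphi)\CH)$. We have shown that
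$$H^1(G_K,T)=\CC/X\CC.$$
We write $[g]$ for the class of $g\in\CC$, and $e_i$ for the standard basis vectors.

\section{The space of crystalline extensions}\label{sec:crys}

Put $\epsilon(t)=(e^t-1)/t$. For $i\in S$ and integers $j\le b$, define
$$\Theta_i(t)=\epsilon(pt)^{-b}\prod_{k\ge1}\left(\frac{\epsilon(p^kt)}{\epsilon(p^{k+1}t)}\right)^{h_{i+k}},\qquad
m_i(j)=\Big(\frac d{dt}\Big)^{b-j}\big(e^t\Theta_i(t)\big)\Big|_{t=0}.$$
Since $\epsilon(pt)\in1+pt\Z_p\langle t\rangle$, the same is true of $\Theta_i$. It follows that $m_i(j)\in1+p\Z_p$, and that $m_i(j)$ extends to a continuous function of $(\vec h,j,b)\in\Z_p^{f+2}$. We also put
$$X_j=u^{-j}-1,\qquad J_j=\{i:h_i<j\},\qquad g_i[j]=m_i(j)g_i(X_j).$$

\begin{prop}\label{prop:eq}
An element $g\in\Lambda^S$ lies in $\CC$ if and only if it satisfies the following equations, one for each $j\le b$ and $i\in J_j$. If $p-1\nmid j$, the equation is $g_i[j]=0$. If $p-1\mid j$, it is
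\begin{equation}\label{eq:main}
g_i[j]=(p-1)\sum_{s=1}^{r-1}\beta_{i+1}\cdots\beta_{i+s}\,g_{i+s}[j]+p\,\beta_{i+1}\cdots\beta_{i+r}\,g_{i+r}[j],
\end{equation}
where $\beta_a=\alpha_ap^{h_a-j}$ and $r\geq1$ is minimal with $i+r\in J_j$. For each $j$ these are $|J_j|$ independent conditions on $g(X_j)$.
\end{prop}

\begin{proof}
We expand elements of $\varphi^*\CN$ in the variable $t$. Let $\lambda_i=\prod_{k\ge0}\varphi^k(p/q)^{h_{i+k}}$ and
$$\bd_i=\varphi(\lambda_{i+1}^{-1}\bn_{i+1})=\alpha_ip^{h_i}\lambda_i^{-1}\bn_i.$$
Then $\varphi(t^{-j}\bd_{i+1})=\beta_{i+1}t^{-j}\bd_i$. The $\bd_i$ are $\Gamma$-invariant, because $1$ is the only $\varphi^f$-invariant element of $1+tF[[t]]$.

For $\zeta^p=1$ and $z=\sum_iz_i(\pi)\varphi(\pi^{-b}\bn_{i+1})\in\varphi^*\CN[1/p]$, put
$$\iota_\zeta(z)=\sum_iz_i(\zeta e^t-1)\,(pt)^{-b}\Theta_i(t)\,\bd_i.$$
Thus $\iota_1$ is the expansion at $\pi=0$, and $\iota_\zeta(\varphi(y))=\varphi(\iota_1(y))$ for $y\in\CN$. Now $z\in\CN[1/p]$ if and only if $q^{b-h_i}$ divides $z_i$ for all $i$. Equivalently, for $\zeta\neq1$, the series $\iota_\zeta(z)$ has no term $t^{-j}\bd_i$ with $j>h_i$.

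Choose $b'<\min\vec h$ and put $\CN'=\pi^{-b'}\N(T)$. Then $\varphi(\CN')\subset q\CN'$, so $1-\varphi$ is bijective on $\CN'$. If $\CM(g)=(1-\varphi)y$ with $y\in\CN[1/p]^\Delta$, then $\Psi(y)=y$, and $y$ is integral because $1-\varphi$ is injective on $\overline\D^\Delta$. Hence $g\in\CC$ if and only if
\begin{equation}\label{eq:y}
\CM(g)-(1-\varphi)y\in\CN'[1/p]\quad\text{for some }y\in\CN[1/p]^\Delta.
\end{equation}

The coefficient of $t^{-j}\bd_i$ in $\iota_\zeta(\CM(g))$ is
$$\frac{p^{-b}}{(b-j)!}\Big(\sum_{a\in\Z_p,\ a^{p-1}=1}\zeta^aa^{-j}\Big)g_i[j].$$
If $p-1\nmid j$, the sum is zero for $\zeta=1$ and is a non-zero Gauss sum for $\zeta\ne1$. If $p-1\mid j$, it is $p-1$ or $-1$ respectively. Write the coefficient of $t^{-j}\bd_i$ in $\iota_1(y)$ as $p^{-b}y_i/(b-j)!$. For $b'<j\le b$, the $y_i$ vanish if $p-1\nmid j$, and otherwise they can be prescribed freely.

So for $p-1\nmid j$, condition \eqref{eq:y} says that $g_i[j]=0$ for $i\in J_j$. For $p-1\mid j$ it asks for $(y_i)\in F^S$ such that
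\begin{equation}\label{eq:yi}
(p-1)g_i[j]=y_i-\beta_{i+1}y_{i+1}\ \ (i\in S),\qquad g_i[j]=\beta_{i+1}y_{i+1}\ \ (i\in J_j).
\end{equation}
If $J_j=\emptyset$, then $v(\prod\beta_i)>0$ and there is always a solution. Otherwise the $y_i$ are determined by $y_i=pg_i[j]$ for $i\in J_j$ and $y_i=(p-1)g_i[j]+\beta_{i+1}y_{i+1}$ for $i\notin J_j$. Substituting in the second equation of \eqref{eq:yi} gives \eqref{eq:main}.

If $J_j\ne S$, the solutions are parametrized by the $y_i$ with $i\notin J_j$, so the equations are independent. If $J_j=S$, their determinant is $1-\prod p\beta_i$, and $v(\prod p\beta_i)<0$.
\end{proof}

\begin{prop}\label{prop:f}
We have $H^1_f(G_K,T)=(\CC\cap X\Lambda^S)/X\CC$.
\end{prop}

\begin{proof}
The right-hand side is the kernel of $g\mapsto g(0)$ on $\CC/X\CC$. It is saturated, and by the equations with $j=0$ its rank is at least $|J|$. So it suffices to prove that $[g]$ is crystalline when $g=Xg'\in\CC$.

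Write $\CM(g)=(1-\varphi)y$. The extension has $(\gamma-1)e=y$ and $(\varphi-1)e=-\CM(g')\in\varphi^*\CN$. Since $J_0\neq\emptyset$ and $g(0)=0$, \eqref{eq:yi} shows that $\iota_1(y)$ has no term of degree $0$. As $\gamma-1$ acts on $t^{-j}$ by a non-zero scalar for $j>0$, there is $z\in\CN[1/p]^\Delta$ such that $y'=y-(\gamma-1)z$ lies in $\pi\N(V)$.

Put $e'=e-z$ and $\mu'=(\varphi-1)e'\in\varphi^*\CN[1/p]$. Then $(\gamma-1)\mu'=(\varphi-1)y'$ has no pole at $\pi=0$, so neither has $\mu'$. Thus $\mu'\in\N(V)[1/q]$, and Berger's theorem applies to the module generated by $\N(V)$ and $e'$.
\end{proof}

\section{Valuations of minors}\label{sec:val}

Let $\sQ_\infty$ be the matrix of the equations of Proposition~\ref{prop:eq} evaluated on the monomials $X^ke_i$ ($k\geq0$, $i\in S$). It has $\sum_i(b-h_i)$ rows. Put $w(n)=1+v(n)$ for $n\ne0$ and $w(0)=0$, so that $v(X_j-X_{j'})=w(j-j')$ for $j\ne j'$. Put $\langle k\rangle=k$ for $k\ge0$ and $\langle k\rangle=k+1$ for $k<0$.

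\subsection{Expansion over configurations}
Given a tuple $D=(D_i)_{i\in S}$ of subsets of $\Z$, let $\delta_i$ be the characteristic function of $(p-1)D_i$, and put
$$a_i(j)=\one_{j>h_i}+\delta_i(j)-\delta_{i+1}(j).$$

\begin{defn}\label{def:conf}
We call $D$ a \emph{configuration} if, for all $i$,
\begin{enumerate}
\item $n\in D_i$ when $(p-1)n>b$, and $n\notin D_i$ when $(p-1)n\le\min\vec h$;
\item $a_i(j)\in\{0,1\}$ for all $j$.
\end{enumerate}
We then put $A_i(D)=\{j\le b:a_i(j)=1\}$ and
$$\tau(D)=(p-1)^{\rho}\prod_i\Bigg(\prod_{\substack{j\in(p-1)D_i\\ j\le b}}\alpha_ip^{\langle h_i-j\rangle}
\prod_{j\in A_i(D)}m_i(j)\prod_{\substack{j,j'\in A_i(D)\\ j<j'}}(X_{j'}-X_j)\Bigg),$$
where $\rho$ is the number of pairs $(i,j)$ with $j\in A_i(D)$ and $j\le h_i$.
\end{defn}

\begin{lem}\label{lem:expand}
Consider a maximal minor of $\sQ_\infty$ which uses $d_i'$ of the columns $X^ke_i$ for each $i$. It equals $\sum_D\pm\tau(D)s(D)$, summed over the configurations with $|A_i(D)|=d_i'$ for all $i$. Here $s(D)=1$ if the columns are those with $k<d_i'$, and $s(D)\in p\Z_p$ otherwise.
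\end{lem}

\begin{proof}
Expand by multilinearity in the rows. From the row \eqref{eq:main} we select one term $g_{i+s}[j]$ with $0\le s\le r$. We record the choice by setting $\delta_{a}(j)=1$ for $i<a\le i+s$ and $\delta_a(j)=0$ for $i+s<a\le i+r$. This identifies the selections at $j$ with the vectors $(\delta_a(j))_a$ for which all $a_i(j)\ge0$, and $a_i(j)$ is the number of times $g_i[j]$ is selected. A repeated selection gives two proportional rows. Otherwise the determinant is a product of generalized Vandermonde determinants, one for each $i$, and it vanishes unless these are square. Each is a Vandermonde determinant times a Schur polynomial in the $X_j\in p\Z_p$.
\end{proof}

\subsection{The valuation of a term}
A \emph{ray} is a set $\{n\in\Z:n>N\}$. Suppose that each $D_i$ differs from a ray in a finite set. A \emph{hook} of $D_i$ is a pair $n<n'$ with $n\in D_i$ and $n'\notin D_i$; we write $\|D_i\|$ for the number of hooks. An \emph{$i$-inversion} is a pair $(n,n')$ such that either
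$$n\in D_i,\quad n'\notin D_{i+1},\quad pn'-n>h_i,$$
or
$$n\notin D_i,\quad n'\in D_{i+1},\quad pn'-n\le h_i.$$
Condition (2) of Definition~\ref{def:conf} says that no inversion has $n=n'$. Define
$$E(D)=\sum_i\Big(\sum_{i\text{-inversions}}w(n-n')-2\sum_{\text{hooks of }D_i}w(n-n')\Big).$$

Let $D^0_i=\{n>N_i\}$. Since $-1\le c_i\le p-1$, the tuple $D^0$ has no inversions. By \eqref{eq:range} it is a configuration, and $E(D^0)=0$. Put
$$A_i=A_i(D^0),\qquad d_i=|A_i|=b-c_i-(p-1)N_{i+1},\qquad k_i=\sum_n(\one_{D_i}-\one_{D_i^0})(n).$$
Then $b\in A_i$, so $d_i\ge1$, and $|A_i(D)|=d_i+k_i-k_{i+1}$.

For $k\in\Z$ let $\Omega(k)=\prod_{s\ne0}(ps)^{\one_{s>k}-\one_{s>0}}$, so that $\Omega(k)=(p^kk!)^{-1}$ if $k\geq0$. In terms of Morita's continuous function $\Gamma_p:\Z_p\to\Z_p^\times$ we have
\begin{equation}\label{eq:Omega}
\Omega(k)\Omega(-1-k)=\pm1,\qquad p^{\langle k\rangle}\Omega(k)=\pm\Gamma_p(k+1)^{-1}\Omega(\lfloor k/p\rfloor).
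\end{equation}
For $k\ge0$ the second identity is the definition of $\Gamma_p$, and for $k<0$ it follows from the first and the reflection formula. The signs depend only on the sign of $k$ and the parities of $k$ and $\lfloor k/p\rfloor$.

\begin{prop}\label{prop:energy}
For every configuration, $v(\tau(D)/\tau(D^0))=E(D)$.
\end{prop}

\begin{proof}
We have
$$v(\tau(D))=\sum_i\Big(\sum_{j\le b}\delta_i(j)\langle h_i-j\rangle+\sum_{j<j'\le b}a_i(j)a_i(j')w(j-j')\Big).$$
This expression and $E(D)$ both make sense without condition (2) of Definition~\ref{def:conf}. It suffices to show that they change equally when one integer $n$ is added to one $D_i$. Put $j=(p-1)n$, $\omega(k)=v(\Omega(k))$ and
$$\Phi_a=\sum_{n'}(\one_{n'\in D_a}-\one_{n'>n})\,w(n'-n).$$
The value $a_i(j)$ increases by one and $a_{i-1}(j)$ decreases by one. So the expression for $v(\tau(D))$ changes by
$$\langle h_i-j\rangle+\omega(h_i-j)-\omega(h_{i-1}-j)+2\Phi_i-\Phi_{i+1}-\Phi_{i-1}.$$
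In $E(D)$, the hooks of $D_i$ contribute a change of $2\Phi_i$. The $i$-inversions and the $(i-1)$-inversions contribute, respectively,
\begin{align*}
\sum_{n'}(\one_{pn'-n>h_i}-\one_{n'\in D_{i+1}})\,w(n'-n)&=\omega(\lfloor(h_i-j)/p\rfloor)-\Phi_{i+1},\\
\sum_{n'}(\one_{pn-n'\le h_{i-1}}-\one_{n'\in D_{i-1}})\,w(n'-n)&=\omega(j-h_{i-1}-1)-\Phi_{i-1}.
\end{align*}
The two totals agree by \eqref{eq:Omega}.
\end{proof}

\subsection{A lower bound}
Put
$$\theta(c)=\sum_{l\ge1}\max(c+1-pl,0)+\sum_{l\ge1}\max(p-1-c-pl,0).$$
Thus $\theta(c)=0$ exactly when $-1\le c\le p-1$. A \emph{move} replaces an element $n$ of $D_i$ by $n-1\notin D_i$. It increases $\|D_i\|$ by one, and $D_i$ is obtained from the ray $\{n>N_i-k_i\}$ by $\|D_i\|$ moves.

\begin{prop}\label{prop:bound}
For every configuration,
$$E(D)\ge(p-2)\sum_i\|D_i\|+\sum_i\theta(c_i+pk_{i+1}-k_i).$$
\end{prop}

\begin{proof}
First let $\vec h\in\Z^S$ be arbitrary, and let each $D_i$ be any set obtained by moves from a ray $\{n>N_i'\}$. Let $E_0(\vec h,D)$ be the total number of inversions minus twice the total number of hooks. We claim that
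\begin{equation}\label{eq:E0}
E_0(\vec h,D)\ge(p-2)\sum_i\|D_i\|+\sum_i\theta(h_i-pN'_{i+1}+N_i')\ge0.
\end{equation}
For rays, a direct count gives $\theta(h_i-pN'_{i+1}+N_i')$ for the number of $i$-inversions. The number of $i$-inversions with second entry $n'$ is larger by $N_i'+1+h_i-pn'$ when $n'\in D_{i+1}$ than when $n'\notin D_{i+1}$. So a move in $D_{i+1}$ increases the number of $i$-inversions by $p$. Similarly, the number with first entry $n$ is larger by $N'_{i+1}-\lfloor(h_i+n)/p\rfloor$ when $n\in D_i$. So a move in $D_i$ does not decrease the number of $i$-inversions. This proves \eqref{eq:E0}.

Now $w(n)$, for $n\ne0$, is the number of $r\ge0$ with $p^r\mid n$. Sort the hooks and inversions with $n\equiv n'\bmod p^r$ by their residue $a$. For a configuration this gives
$$E(D)=\sum_{r\ge0}\ \sum_{0\le a<p^r}E_0(\vec h^{r,a},D^{r,a}),$$
where $D_i^{r,a}=\{m:a+p^rm\in D_i\}$ and $h_i^{r,a}=\lfloor(h_i-(p-1)a)/p^r\rfloor$. All the terms are non-negative by \eqref{eq:E0}, and the term with $r=0$ gives the bound.
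\end{proof}

\section{A basis for the space of extensions}\label{sec:basis}

Let $\CP\subset\Lambda^S$ be the $\CO$-span of the $X^ke_i$ with $k<d_i$, and let $\sQ$ be the corresponding square submatrix of $\sQ_\infty$.

\begin{prop}\label{prop:unit}
The quotient $\det\sQ/\tau(D^0)$ is a unit, and $\Lambda^S=\CC\oplus\CP$.
\end{prop}

\begin{proof}
The configurations occurring in $\det\sQ$ have all $k_i$ equal to some $k$. By Proposition~\ref{prop:bound}, $E(D)>0$ unless every $D_i$ is a ray and $-1\le c_i+(p-1)k\le p-1$ for all $i$. In the third case of \eqref{eq:normal} this forces $D=D^0$, so the quotient is a unit.

In the other two cases $C\neq1$, and there is at most one further term with $E(D)=0$, having $k=\pm1$. The quotient is thus a Laurent polynomial in $\alpha$ over $\Z_p$, congruent mod $p$ to $\pm1+a\alpha^{\pm1}$ for some $a$. If it were not a unit, Hensel's Lemma would give a root lifting $C$. So it suffices to prove that $\det\sQ\ne0$ for every lift of $\psi$.

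The elements of $\overline\CM(X^{d_i}\overline\Lambda e_i)=\tr(\pi^{-c_i}\F[[\pi]]\bv_{i+1})$ lie in $\pi^{-c_i}\F[[\pi]]\bv_i$. They are $\Delta$-invariant, so their valuations are divisible by $p-1$. As $c_i\le p-2$, they lie in $\F[[\pi]]\bv_i$. Since $1-\varphi$ is bijective on $\bigoplus\F[[\pi]]\bv_i$, we get $X^{d_i}\overline\Lambda e_i\subset\overline\CC$. Hence $\CP$ surjects onto $\Lambda^S/\CC$. By Proposition~\ref{prop:eq} the latter is free of rank $\sum(b-h_i)=\sum d_i$, so $\det\sQ\neq0$.

Finally, by \S\ref{sec:val} every maximal minor of $\sQ_\infty$ lies in $\tau(D^0)\CO$. By Cramer's rule each column of $\sQ_\infty$ is a unique $\CO$-linear combination of the columns of $\sQ$. This gives the decomposition.
\end{proof}

For $\sigma\in S$, let $G_\sigma$ be the unique element of $\CC\cap(X^{d_\sigma}e_\sigma+\CP)$, and let $Z_\sigma\in H^1(G_K,\F(\psi))$ be the reduction of $[G_\sigma]$. For $I\subset S$ with $|I|=|J|$, define $P_I$ as follows. In $\sQ$, replace the $|J|$ rows with $j=0$ by the functionals ``coefficient of $X^{d_\sigma-1}e_\sigma$'', for $\sigma\in I$ in increasing order, and take the determinant.

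\begin{thm}\label{thm:formula}
\begin{enumerate}
\item The $[G_\sigma]$ form an $\CO$-basis of $H^1(G_K,T)$.
\item In this basis $H^1_f(G_K,T)$ has Pl\"ucker coordinates $(P_I)_I$. Those of $L(\tpsi)$ in the basis $(Z_\sigma)$ are obtained by dividing by a $P_I$ of least valuation and reducing mod $\varpi$.
\item If $p\ge5$, the $Z_\sigma$ depend only on $(C,\vec c)$. If $p=3$, they depend only on $(C,\vec c)$ and on $\vec N$ and $b$ modulo $9$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Division of polynomials and compactness give $\Lambda^S=\sum\Lambda G_\sigma+\CP$. So the $G_\sigma$ generate $\CC$, and the $f$ classes $[G_\sigma]$ generate a free module of rank $f$.

(2) By Proposition~\ref{prop:f}, $\sum z_\sigma[G_\sigma]$ is crystalline if and only if $\sum z_\sigma G_\sigma=Xg'$ for some $g'$. In that case $g'\in\CP$ satisfies the equations with $j\neq0$, and its coefficient of $X^{d_\sigma-1}e_\sigma$ is $z_\sigma$. Conversely, for any such $g'$ we have $Xg'-\sum z_\sigma G_\sigma\in\CC\cap\CP=0$. So $H^1_f$ is the image, under these coefficient functionals, of the kernel of the rows of $\sQ$ with $j\ne0$. These rows are independent, and the assertion follows.

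(3) Apply Cramer's rule again. By Lemma~\ref{lem:expand}, a minor whose exponents do not form initial segments lies in $p\tau(D^0)\CO$. Hence
$$X^{d_i+1}\overline\Lambda e_i\subset\overline\CC,\qquad \overline G_\sigma=X^{d_\sigma}e_\sigma+\sum_ir_{i\sigma}X^{d_i-1}e_i$$
with $r_{i\sigma}\in\F$. The $r_{i\sigma}$ are determined by the condition $\overline G_\sigma\in\overline\CC$, since $\overline\CC\cap\overline\CP=0$.

Identify $\F((X))^S$ with $\overline\D=M_{C\vec c}$ by $e_i\mapsto\pi^{-b}\overline\bn_{i+1}=\pi^{-c_i-d_i}\bv_{i+1}$. Then $\overline\CC$ becomes $\{z:\tr(z)\in(1-\varphi)\overline\D^\Delta\}$. This module and its map to $H^1(G_K,\F(\psi))$ depend only on $(C,\vec c)$. The kernel $X\overline\CC$ of that map contains $\pi^{2-c_i}\F[[\pi]]\bv_{i+1}$. So the $Z_\sigma$ are determined by the elements
$$X^{d_i-1}(\pi^{-c_i-d_i}\bv_{i+1})\bmod\pi^{2-c_i}\F[[\pi]]\bv_{i+1}.$$
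If $p\ge5$, these are $\pi^{-c_i-1}\bv_{i+1}$, because $X-\pi$ raises valuations by at least $4$. If $p=3$, the map induced by $X$ from $\pi^s\F[[\pi]]\bv_{i+1}/\pi^{s+3}$ to $\pi^{s+1}\F[[\pi]]\bv_{i+1}/\pi^{s+4}$ has a unitriangular matrix which depends only on $s$ mod $3$. Unitriangular $3\times3$ matrices in characteristic $3$ have order dividing $3$, so the elements depend only on $d_i$ mod $9$.
\end{proof}

This proves Theorem~\ref{thm:intro1}.

\section{Generic case}\label{sec:generic}

Put $c_i^*=p-2-c_i$, and assume in this section that $\nu=\min_i\min(c_i,c_i^*)\ge1$. Then $p\geq5$ and $N_i<x_i<N_i+1$. Let $A=\{i:0\in A_i\}$. Since
$$\one_A(i)=\one_{h_i<0}+\one_{N_i<0}-\one_{N_{i+1}<0},$$
this is the set $A$ of Theorem~\ref{thm:intro2}. Put $\varepsilon_i=\one_A(i)-\one_A(i-1)$.

\begin{thm}\label{thm:sign}
Suppose that for all $i\in S$ and $l\ge0$:
\begin{enumerate}
\item if $\varepsilon_i=1$ and $N_i-l\ne0$, then $v(N_i-l)<c_{i-1}+l$;
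\item if $\varepsilon_i=-1$ and $N_i+1+l\neq0$, then $v(N_i+1+l)<c^*_{i-1}+l$.
\end{enumerate}
Then $L(\tpsi)=\bigoplus_{i\in A}\F Z_i$.
\end{thm}

\begin{proof}
Expand $P_I$ as in Lemma~\ref{lem:expand}. No selection is made at $j=0$, so the terms may be indexed by the configurations $D$ which agree with $D^0$ at $n=0$ and satisfy
\begin{equation}\label{eq:I}
\one_I(i)=\one_A(i)-k_i+k_{i+1}.
\end{equation}
Up to sign and a factor independent of $D$ and $I$, the term is $\tau(D)$ divided by the product of the $X_j$ for $i\in A$ and $0\neq j\in A_i(D)$. Its valuation relative to the term $D^0$ of $P_A$ is therefore
$$E'(D)=E(D)-\sum_i\varepsilon_i\sum_n(\one_{D_i}-\one_{D_i^0})(n)\,w(n).$$
We will prove that
\begin{equation}\label{eq:E'}
E'(D)\ge2\sum_i\|D_i\|+\frac12\sum_i(k_i-k_{i-1})^2+\sum_{i:\,\varepsilon_ik_i\le0}|k_i|.
\end{equation}
As $\sum\varepsilon_i=0$, the right-hand side is a positive integer for $D\ne D^0$. Thus $v(P_I)>v(P_A)$ for $I\neq A$, which gives the theorem.

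Put $\hat c_i=c_{i-1}$ if $k_i\ge0$, and $\hat c_i=c_{i-1}^*$ otherwise. Keeping the first $|k_i|$ terms of the appropriate sum defining $\theta$, we get
$$\theta(c_{i-1}+pk_i-k_{i-1})\ge|k_i|(\hat c_i+1)+p\binom{|k_i|}2-k_ik_{i-1}.$$
Since $k^2=|k|+2\binom{|k|}2$, Proposition~\ref{prop:bound} now gives
\begin{equation}\label{eq:Egen}
E(D)\ge\sum_i\Big((p-2)\|D_i\|+|k_i|\hat c_i+(p-2)\binom{|k_i|}2+\frac12(k_i-k_{i-1})^2\Big).
\end{equation}

If $\varepsilon_i=1$, define $W_i(N_i-l)=c_{i-1}+l$ for $l\ge0$, and $W_i(n)=1$ for $n>N_i$. If $\varepsilon_i=-1$, define $W_i(N_i+1+l)=c_{i-1}^*+l$ for $l\ge0$, and $W_i(n)=1$ for $n\le N_i$. The hypotheses give
$$\varepsilon_i\sum_n(\one_{D_i}-\one_{D_i^0})(n)\,w(n)\le\varepsilon_i\sum_n(\one_{D_i}-\one_{D_i^0})(n)\,W_i(n).$$
If $D_i$ is a ray, the right-hand side is $|k_i|\hat c_i+\binom{|k_i|}2$ when $\varepsilon_ik_i>0$, and is at most $0$ otherwise. Each move changes it by at most $p-4$. Subtracting from \eqref{eq:Egen}, and using $\hat c_i\geq1$, gives \eqref{eq:E'}.
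\end{proof}

\begin{rem}
For each $i$, the integers $N_i$ which violate one of the inequalities in (1) or (2) have upper density at most $2\sum_{l\ge0}p^{-\nu-l}$. So the theorem applies to a set of $\vec N\in\Z^S$ of lower density at least $(1-2p^{1-\nu}/(p-1))^f$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:intro2}]
If $|x_i|\le p^\nu-1$, then $N_i-l$ and $N_i+1+l$ have absolute value less than $p^{\nu+l}$, so Theorem~\ref{thm:sign} applies. The weights which define $L_J$ are given by $N_i=-\one_J(i-1)$, and for them $A=J+1$. Hence $L_{\{i-1\}}=\F Z_i$, and the first assertion follows.

For the second, suppose that $\nu=c_{i-1}$. Take $N_i=-p^\nu$ and $N_{i-1}=\nu+1$, and let the other coordinates of $\vec N$ be zero. Then all $|x_a|<p^\nu$, $J=\{i-1\}$ and $A=\{i\}$. Since $\nu+2<p$, the hypotheses of Theorem~\ref{thm:sign} hold except that $v(N_i)=c_{i-1}$. So \eqref{eq:E'} remains true, with a loss of $1$ when $N_i\in D_i$. In particular all $E'(D)\ge0$.

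By \eqref{eq:I}, the terms of $P_{\{i-1\}}$ have $\vec k=e_i+m\vec1$ for some $m\in\Z$. If $E'(D)=0$, then all the $D_a$ are rays and $N_i\in D_i$, so $m\ge0$. Also $m\le0$, because $\varepsilon_{i+1}=-1$. Thus $D$ is obtained from $D^0$ by adding $N_i$ to $D_i^0$. This tuple is a configuration, and its inversions are the pairs $(n,N_i)$ with $1\le n\le\nu+1$. So $E(D)=\nu+1=w(N_i)$ and $E'(D)=0$. Hence $P_{\{i-1\}}$ has least valuation among the $P_I$, and $L(\tpsi)\ne\F Z_i$.

If instead $\nu=c^*_{i-1}$, replace $\vec N$ by $-\vec1-\vec N$. The same argument applies, with $N_i+1$ removed from $D_i^0$.
\end{proof}

\section{Arbitrary subspaces}\label{sec:all}

We return to arbitrary $\psi\ne1,\overline\chi$ and prove Theorem~\ref{thm:intro3}. We attach a matrix $Y_{\vec N}\in\SL_f(F)$ to certain $p$-adic limits $\vec N$ of large weights. We then show that a small change of $\vec N$ multiplies $Y_{\vec N}$, approximately, by an elementary matrix with an arbitrary parameter.

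Take $F=W(\F)[1/p]$. Fix a lift $\alpha$ of $C$ with $\Q_p(\alpha)=F$, for example $[C](1+p[z])$ where $\F=\F_p(z)$. Fix $J\neq\emptyset,S$. Consider the set of $\vec y\in\R^S$ for which the $2f+1$ numbers $0$, $(p-1)y_i$ and $py_{i+1}-y_i$ are distinct. Let $\CK$ be a connected component of it on which $py_{i+1}-y_i<0$ exactly for $i\in J$.

Call $\vec N\in(p^2\Z_{(p)})^S$ \emph{general} if no $N_i$, and no $N_i-N_{i'}$ with $i\neq i'$, is an integer. For such an $\vec N$, choose $\vec N^{(k)}\in(2\Z)^S$ such that $\vec N^{(k)}\equiv\vec N\bmod p^k$ and $p^{-k}\vec N^{(k)}$ stays in a compact subset of $\CK$. Let $\tpsi_k$ be the lift of $\psi$ defined by $\alpha$ and $\vec N^{(k)}$, and take $b$ to be a fixed large multiple of $(p-1)p^k$. For large $k$ we have $J(\tpsi_k)=J$, and the set $A=\{i:0\in A_i\}$ depends only on $\CK$. By Theorem~\ref{thm:formula}(3), the basis $(Z_\sigma)$ is the same for all these characters.

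A \emph{site} is a pair $s=(i,l)\in S\times\Z$. Put $|s|=|l|$ and $\xi_s(\vec N)=u^{-(p-1)(N_i+l)}-1$. In terms of matrix units, put $\sE_s=\sE_{i-1,i}$ if $l\le0$, and $\sE_s=\sE_{i,i-1}$ if $l>0$. Below, an exponent $\pm1$ is $+1$ if $l\le0$ and $-1$ if $l>0$.

\subsection{Equations for the residues}
We work with $\tpsi_k$ for $k$ large. A \emph{node} is an integer $j=(p-1)n$ with $\min\vec h<j\le b$. We attach to it a site $(i,l)$ with $n=N_i^{(k)}+l$ and $|l|$ minimal. Any fixed site is attached to a node once $k$ is large. Put $A(j)=\{i:j\in A_i\}$ and $\Pi_i=\prod_{j\in A_i}(X-X_j)$. Let $G$ be the matrix with columns $G_\sigma$, and let
$$Y(X)=\mathrm{diag}(\Pi_i)^{-1}G(X).$$
The polynomial $\det G$ is monic of degree $\sum d_i$, and it vanishes to order at least $|J_j|=|A(j)|$ at $X_j$. Hence $\det Y=1$. Also $Y(\infty)=1$, and $Y$ has at most simple poles, situated at the nodes. So we may write $Y=1+\sum_jR_j/(X-X_j)$.

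\begin{lem}\label{lem:res}
There are matrices $U_j$, supported in the rows in $A(j)$ and the columns outside $A(j)$, such that
\begin{equation}\label{eq:res}
R_j=U_j\Big(1+\sum_{j'\ne j}\frac{R_{j'}}{X_j-X_{j'}}\Big).
\end{equation}
If $s$ is the site of $j$, then $v(U_j)\ge|s|-1$. The linear system \eqref{eq:res} has unit determinant.
\end{lem}

\begin{proof}
Expand the maximal minors of the equations at $j=(p-1)n$ as in Lemma~\ref{lem:expand}. The terms are indexed by the configurations $D$ which agree with $D^0$ away from $n$. If $D_i\ne D_i^0$, then Propositions~\ref{prop:energy} and~\ref{prop:bound} give
\begin{equation}\label{eq:flip}
v(\tau(D)/\tau(D^0))\ge\|D_i\|\ge|n-N_i^{(k)}|-1.
\end{equation}
If this happens for two values of $i$, the valuation tends to infinity with $k$, uniformly in $j$.

The minor on the columns $A(j)$ has the term $D^0$ and at most one other, in which every $D_i$ is changed. So this minor is non-zero, and the equations can be solved in the form
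$$g_a(X_j)=\sum_{a'\notin A(j)}\rho_{aa'}\,g_{a'}(X_j)\qquad(a\in A(j)).$$
This gives \eqref{eq:res} with $(U_j)_{aa'}=\rho_{aa'}\Pi_{a'}(X_j)/\Pi_a'(X_j)$. By Cramer's rule,
\begin{equation}\label{eq:U}
(U_j)_{aa'}=(1+o(1))\sum_D\pm\tau(D)/\tau(D^0),
\end{equation}
where $D$ runs over those of the above configurations which replace $a$ by $a'$ in $A(j)$. The bound on $U_j$ follows from \eqref{eq:flip}.

Let $\sQ_0$ be obtained from $\sQ$ by deleting, for every $j$, the terms $g_{a'}[j]$ with $a'\notin A(j)$. By the above, $\det\sQ_0$ is $\tau(D^0)$ times a unit. In the coordinates $g_a(X_j)/\Pi_a'(X_j)$ ($j\in A_a$) on $\CP[1/p]$, the map $\sQ_0^{-1}\sQ$ sends $(r_j)$ to $(r_j-U_j\sum_{j'\ne j}r_{j'}/(X_j-X_{j'}))$, where $U_j=0$ if $j$ is not a node. So the determinant of \eqref{eq:res} is $\det\sQ/\det\sQ_0$, a unit by Proposition~\ref{prop:unit}.
\end{proof}

\begin{lem}\label{lem:kappa}
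For each site $s=(i,l)$ there is a function $\kappa_s$ on $\Z_p^S$ such that, for every general $\vec N$, the matrix $U_j$ at the node of $s$ tends to $\kappa_s(\vec N)\sE_s$ as $k\to\infty$. It is the product of:
\begin{itemize}
\item a constant in $\alpha_i^{\pm1}\Q_p^\times$ depending on $s$;
\item the value at $(\vec N,l)$ of one of finitely many continuous functions $\Z_p^{f+1}\to\Z_p^\times$;
\item finitely many factors $N_{i'}-N_i+m$, with $i'\ne i$, $m\in\Z$ and $m=O(|l|+1)$.
\end{itemize}
Moreover $v(\kappa_s)\ge|s|-1$ on $(p^2\Z_p)^S$.
\end{lem}

\begin{proof}
In this proof write $N_a$ for $N_a^{(k)}$, and put $n=N_i+l$ and $j=(p-1)n$. By \eqref{eq:flip}, the only term in \eqref{eq:U} which need not tend to zero is the one in which $D_i$ alone is changed. This tuple is a configuration for large $k$. Indeed, each of its inversions pairs $n$ with an integer at bounded distance from $N_{i-1}$ or $N_{i+1}$. The term occurs in the position $\sE_s$ and equals
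$$c\Big(\alpha_ip^{\langle h_i-j\rangle}\frac{m_i(j)}{m_{i-1}(j)}\prod_{j'\ne j}(X_j-X_{j'})^{a_i(j')-a_{i-1}(j')}\Big)^{\pm1},$$
where the exponents are those of $D^0$. Here $c$ is a signed power of $p-1$ which is determined by $J_j$ and $(\delta_a(j))_a$, hence by $s$ and $\CK$.

The ratio $m_i(j)/m_{i-1}(j)$ is a continuous unit in $(\vec N,l,b)$, and $b\to0$ in $\Z_p$. The quotient $(X_j-X_{j'})/(p(j'-j))$ extends to a continuous function $\Z_p^2\to1+p\Z_p$. Its products over ranges of $j'$ in $\Z$ or in $(p-1)\Z$ are continuous in $j$ and the endpoints, since indefinite sums of continuous functions on $\Z_p$ are continuous. What remains of the product, together with $p^{\langle h_i-j\rangle}$, is a constant times
$$(1-p)^{N_{i+1}+N_{i-1}-2N_i}\,\frac{p^{\langle h_i-j\rangle}\,\Omega(h_i-j)}{\Omega(h_{i-1}-j)\,\Omega(N_{i+1}-n)\,\Omega(N_{i-1}-n)}.$$
Here we have used that the $N_a$ are even, which also makes the signs in \eqref{eq:Omega} constant. By \eqref{eq:Omega} and \eqref{eq:N}, the fraction is a constant sign times
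$$\Gamma_p(h_i-j+1)^{-1}\,\frac{\Omega(N_{i+1}-n+\lfloor(c_i+l)/p\rfloor)}{\Omega(N_{i+1}-n)}\cdot\frac{\Omega(N_{i-1}-n+pl-c_{i-1}-1)}{\Omega(N_{i-1}-n)}.$$
The two shifts are both $\le0$ if $l\le0$, and both $\ge0$ if $l>0$. So each ratio, raised to the power $\pm1$, is a power of $p$ times linear factors of the stated kind. The last assertion follows from Lemma~\ref{lem:res}, because general vectors are dense in $(p^2\Z_p)^S$.
\end{proof}

\subsection{Passage to the limit}
Consider a family $(\xi_s,U_s)$ of scalars and matrices, indexed by a set of sites. Call it \emph{$B$-bounded} if
$$v(U_s)\ge|s|-1,\qquad v(\xi_s-\xi_{s'})\le B\log(2+|s|+|s'|)\quad(s\ne s').$$
The corresponding system \eqref{eq:res} reads $(1-\CU)R=U$. Here $\CU$ has blocks $U_s/(\xi_s-\xi_{s'})$, and has zero blocks on the diagonal and at unused sites. Let $\CU$ act on the Banach space of families $(r_s)$ in $F^S$ with $p^{-\lfloor|s|/2\rfloor}r_s\to0$. In the evident orthonormal basis its entries have valuation at least
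$$\tfrac12(|s|+|s'|)-2-B\log(2+|s|+|s'|).$$
So $\CU$ is completely continuous. If a sequence of $B$-bounded families converges site by site, then $\CU$ and $U$ converge in norm. By \cite{Ser}, $\det(1-\CU)$ is continuous in $\CU$, and it is non-zero exactly when $1-\CU$ is invertible. If the limit is invertible, the solutions $R$ converge in norm as well.

We will use two elementary facts. First, a non-zero rational number $y$ with bounded denominator has $v(y)\le\log_p|y|+O(1)$, where $|y|$ is the real absolute value and $\log_p$ is the real logarithm to base $p$. Second,
\begin{equation}\label{eq:trick}
y'\equiv y\bmod p^k,\quad v(y)\le M,\quad v(y')\le2k+M\quad\Longrightarrow\quad v(y')\le3M,
\end{equation}
because either $v(y')=v(y)$ or $k\le M$.

\begin{prop}\label{prop:limit}
Let $\vec N$ be general. The system attached to $(\xi_s(\vec N),\kappa_s(\vec N)\sE_s)$ is invertible. If $(R_s)$ is its solution, then
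$$Y_{\vec N}=1-\sum_sR_s/\xi_s(\vec N)$$
converges and lies in $\SL_f(F)$. It is a limit of matrices $Y_k$ such that $H^1_f(G_K,F(\tpsi_k))=Y_k^{-1}(F^A)$ in the basis $([G_\sigma])$.
\end{prop}

\begin{proof}
Since $\vec N$ is general, its family is $B$-bounded and $v(\xi_s)\le B\log(2+|s|)$ for some $B$. The nodes of $\tpsi_k$ are $O(p^k)$, so non-zero nodes and differences of distinct nodes have valuation at most $k+O(1)$. By \eqref{eq:trick} we can enlarge $B$, independently of $k$, so that the families $(X_j,U_j)$ are $B$-bounded and $v(X_j)\le B\log(2+|s|)$ for $j\neq0$.

These families converge site by site to that of $\vec N$ by Lemma~\ref{lem:kappa}. Their determinants are units by Lemma~\ref{lem:res}. So the limiting system is invertible and the solutions converge. By dominated convergence, $Y_k:=1-\sum_{j\ne0}R_j/X_j$ tends to $Y_{\vec N}$.

We have $R_0=U_0Y_k$ and $U_0^2=0$. So $(1-U_0/X)Y(X)$ has determinant $1$ and is regular at $0$, with value $Y_k+U_0\sum_{j\neq0}R_j/X_j^2$. The sum is bounded, and $U_0\to0$ because the site of the node $0$ tends to infinity. Hence $\det Y_{\vec N}=1$.

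By Proposition~\ref{prop:f}, $H^1_f$ is the kernel of $G(0)$. The rows of $G(0)$ outside $A$ are non-zero multiples of those of $Y_k$. So $H^1_f\subset Y_k^{-1}(F^A)$, and for large $k$ both have dimension $|J|$.
\end{proof}

\subsection{Elementary matrices}
Let $\mathcal Y\subset\SL_f(F)$ be the closure of the set of $Y_{\vec N}$ with $\vec N$ general.

\begin{prop}\label{prop:step}
The set $\mathcal Y$ is stable under left multiplication by $1-a\sE_{i-1,i}$ for $a\in\alpha_i\Q_p$, and by $1-a\sE_{i,i-1}$ for $a\in\alpha_i^{-1}\Q_p$.
\end{prop}

\begin{proof}
Let $1-a\sE$ be one of these matrices, with $a\ne0$, and let $\vec N$ be general. For each large $k$ we construct a general $\vec N'$, in such a way that $Y_{\vec N'}\to(1-a\sE)Y_{\vec N}$.

Choose a site $s_k=(i,l_k)$ with $\sE_{s_k}=\sE$, $l_k\equiv-N_i\bmod p^k$ and $p^k\le|l_k|\le2p^k$. Let $\vec N^*$ be obtained from $\vec N$ by replacing $N_i$ with $-l_k$. By Lemma~\ref{lem:kappa}, $\kappa_{s_k}(\vec N^*)/a$ is a non-zero element of $\Q_p$ of valuation at least $p^k-O(1)$. Write it as $u^{-(p-1)\eta^*}-1$.

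Fix a prime $\ell\ne p$ which divides no denominator of $\vec N$. Choose an integer $r$ prime to $\ell$, with $0<r\le2p^k$, such that $\eta=p^{v(\eta^*)}r/\ell$ satisfies $\eta/\eta^*\equiv1\bmod p^k$. Put $\vec N'=\vec N^*+\eta e_i$. This vector is general and is congruent to $\vec N$ mod $p^k$. Write $\xi_s'$, $\kappa'_s$ and $R_s'$ for the quantities attached to it.

The linear factors of $\kappa_{s_k}(\vec N^*)$ have valuation at most $k+O(1)$, whereas $v(\eta)\geq p^k-O(1)$. With the uniform continuity of the unit factor, this shows that $\kappa_{s_k}'/\kappa_{s_k}(\vec N^*)\to1$. Since $\xi'_{s_k}=u^{-(p-1)\eta}-1$, we obtain
\begin{equation}\label{eq:ratio}
\kappa_{s_k}'/\xi_{s_k}'\to a.
\end{equation}

Next, let $y\ne0$ be rational, with denominator dividing the common denominator of $\vec N$. We claim that
$$v(y+\eta)\le k+\log_p|y|+O(1).$$
This is clear if $v(y)<v(\eta)$. Otherwise $p^{v(\eta)}=O(|y|)$, so $y+\eta$ is a non-zero rational number with bounded denominator and of size $O(p^k|y|)$. This proves the claim.

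Apply the claim and \eqref{eq:trick} to the numbers $N'_{i'}+l$ and their differences, comparing with the corresponding numbers for $\vec N$. We find a $B$, independent of $k$, such that the family of $\vec N'$ is $B$-bounded. For $s=(i',l)\ne s_k$, both $N_{i'}'+l$ and $N'_{i'}+l-\eta$ are congruent to $N_{i'}+l$ mod $p^k$, so in the same way
$$v(\xi'_s)\le B\log(2+|s|),\qquad v(\xi_s'-\xi'_{s_k})\le B\log(2+|s|).$$

The families converge site by site to that of $\vec N$, so $R'\to R$ in norm. By dominated convergence, both
$$1-\sum_{s\ne s_k}\frac{R_s'}{\xi_s'}\qquad\text{and}\qquad1+\sum_{s\ne s_k}\frac{R'_s}{\xi'_{s_k}-\xi_s'}$$
tend to $Y_{\vec N}$. The first is $Y_{\vec N'}+R'_{s_k}/\xi'_{s_k}$. By \eqref{eq:res}, $R'_{s_k}$ is $\kappa'_{s_k}\sE$ times the second. Now \eqref{eq:ratio} gives $Y_{\vec N'}\to Y_{\vec N}-a\sE Y_{\vec N}$.
\end{proof}

\begin{cor}\label{cor:dense}
We have $\mathcal Y=\SL_f(F)$.
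\end{cor}

\begin{proof}
Let $H$ be the group generated by the matrices in Proposition~\ref{prop:step}. Those with $i\ne0$ generate $\SL_f(\Q_p)$. So the additive group $\mathfrak a=\{a\in F:1+a\sE_{i,i'}\in H\}$ is the same for all $i\ne i'$, and it contains $\Q_p$, $\alpha\Q_p$ and $\alpha^{-1}\Q_p$. It follows that $\mathrm{diag}(\alpha,\alpha^{-1},1,\ldots,1)\in H$, and hence that $\alpha^2\mathfrak a=\mathfrak a$. Thus $\mathfrak a\supset\Q_p[\alpha]=F$, and $H=\SL_f(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro3}]
We may assume that $J\ne\emptyset,S$. Use the basis $(Z_\sigma)$ to regard the given subspace as $L\subset\F^S$, and choose $Y_*\in\SL_f(\CO)$ with $\overline Y_*(L)=\F^A$. By Corollary~\ref{cor:dense} there is a general $\vec N$ with $Y_{\vec N}\equiv Y_*\bmod p$. For large $k$, the matrix $Y_k$ of Proposition~\ref{prop:limit} is then integral and congruent to $Y_*$ mod $p$. Hence $H^1_f(G_K,\CO(\tpsi_k))=Y_k^{-1}(\CO^A)$, and $L(\tpsi_k)=L$.
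\end{proof}

\begin{thebibliography}{BKNO}

\bibitem[BS]{BS} R.~Bartlett and M.~Steinmetz, \emph{Explicit Serre weights for $\mathrm{GL}_2$ via Kummer theory}, arXiv:2207.00402.

\bibitem[Ber]{Ber} L.~Berger, \emph{Limites de repr\'esentations cristallines}, Compos. Math. \textbf{140} (2004).

\bibitem[BK]{BK} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem[Bor]{Bor} A.~Borodin, \emph{Riemann-Hilbert problem and the discrete Bessel kernel}, Int. Math. Res. Not. (2000).

\bibitem[Bre]{Bre} C.~Breuil, \emph{Sur un probl\`eme de compatibilit\'e local-global modulo $p$ pour $\mathrm{GL}_2$}, J. Reine Angew. Math. \textbf{692} (2014).

\bibitem[BKNO]{BKNO} A.~Burungale, S.~Kobayashi, K.~Nakamura and K.~Ota, \emph{A local sign decomposition for symplectic self-dual Galois representations of rank two}, arXiv:2508.17776.

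\bibitem[BDJ]{BDJ} K.~Buzzard, F.~Diamond and F.~Jarvis, \emph{On Serre's conjecture for mod $\ell$ Galois representations over totally real fields}, Duke Math. J. \textbf{155} (2010).

\bibitem[CEGM]{CEGM} F.~Calegari, M.~Emerton, T.~Gee and L.~Mavrides, \emph{Explicit Serre weights for two-dimensional Galois representations}, Compos. Math. \textbf{153} (2017).

\bibitem[CD]{CD} S.~Chang and F.~Diamond, \emph{Extensions of rank one $(\varphi,\Gamma)$-modules and crystalline representations}, Compos. Math. \textbf{147} (2011); arXiv:0910.2371.

\bibitem[CC]{CC} F.~Cherbonnier and P.~Colmez, \emph{Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques d'un corps local}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem[DDR]{DDR} L.~Demb\'el\'e, F.~Diamond and D.~Roberts, \emph{Serre weights and wild ramification in two-dimensional Galois representations}, Forum Math. Sigma \textbf{4} (2016).

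\bibitem[Dou]{Dou} G.~Dousmanis, \emph{On reductions of families of crystalline Galois representations}, Doc. Math. \textbf{15} (2010).

\bibitem[GLS]{GLS} T.~Gee, T.~Liu and D.~Savitt, \emph{The Buzzard-Diamond-Jarvis conjecture for unitary groups}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem[IM]{IM} A.~Iovita and A.~Marmora, \emph{On the continuity of the finite Bloch-Kato cohomology}, Rend. Semin. Mat. Univ. Padova \textbf{134} (2015).

\bibitem[Kat]{Kat} N.~Katz, \emph{Divisibilities, congruences, and Cartier duality}, J. Fac. Sci. Univ. Tokyo Sect. IA \textbf{28} (1981).

\bibitem[LLZ]{LLZ} A.~Lei, D.~Loeffler and S.~L.~Zerbes, \emph{Coleman maps and the $p$-adic regulator}, Algebra Number Theory \textbf{5} (2011).

\bibitem[Min]{Min} Y.~Min, \emph{Congruences of first syntomic cohomology groups and Bloch-Kato Selmer groups}, arXiv:2605.09987.

\bibitem[NO]{NO} N.~Nekrasov and A.~Okounkov, \emph{Seiberg-Witten theory and random partitions}, The Unity of Mathematics, Birkh\"auser, 2006.

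\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IH\'ES \textbf{12} (1962).

\bibitem[Ste]{Ste} M.~Steinmetz, \emph{Explicit Serre weights for two-dimensional Galois representations over a ramified base}, Math. Res. Lett. \textbf{29} (2022).

\end{thebibliography}

\end{document}
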